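\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}

\title[Moving slices and continuity of Julia sets]{Holomorphic motions of horizontal slices and continuity of Julia sets in $\mathbb{C}^{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Radu and Tanase on the complex H\'enon map $H_{c,a}(x,y)=(x^2+c+ay,ax)$ with small Jacobian. It states that the Julia sets $J$ and $J^+$ converge when an eigenvalue $(1+t)\lambda$ of a fixed point, with $t$ real, tends to a root of unity $\lambda$. All we need to know about the semi-parabolic point is that an attracting sector survives the perturbation. This forces the horizontal slices of $J^+$ to move holomorphically with $a$, and Harnack's inequality controls the motion uniformly in $t$. No expanding metric and no contracting operator are needed. The same motion gives short proofs of the accompanying hyperbolicity and stability theorems.
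\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The Julia set of a polynomial can jump when a parabolic cycle is perturbed. This is the parabolic implosion of A.~Douady \cite{D} and P.~Lavaurs \cite{L}. Whether the jump occurs depends on the direction of the perturbation: C.~McMullen \cite{Mc} showed that the Julia sets of quadratic polynomials do converge when the multiplier approaches a root of unity radially. R.~Radu and R.~Tanase \cite{RT2} proved a version of this result in $\C^2$. Our purpose is to give a simpler proof of their theorem.

Consider the H\'enon map $H_{c,a}(x,y)=(x^2+c+ay,\,ax)$. Let $K^{+}$ and $K^-$ be the sets of points with bounded forward and bounded backward orbit. The Julia sets are $J^\pm=\partial K^\pm$ and $J=J^+\cap J^-$. We allow the degenerate case $a=0$, in which $J^+=J_p\times\C$ and, by convention, $J=J_p\times\{0\}$, where $J_p$ is the Julia set of $p(x)=x^2+c$.

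Fix a primitive $q$-th root of unity $\lambda$, where $q\geq1$, and put $\lambda_t=(1+t)\lambda$ for real $t$. Let $\mathcal P_{\lambda_t}$ be the curve of parameters $(c,a)$ for which $H_{c,a}$ has a fixed point with eigenvalue $\lambda_t$. The other eigenvalue is $\nu=-a^2/\lambda_t$, and for $t=0$ and $|\nu|<1$ the fixed point is called semi-parabolic. The pair $(\lambda_t,\nu)$ determines $c$, and determines $a$ up to a sign, which amounts to a conjugation by $(x,y)\mapsto(x,-y)$. When the eigenvalues converge, we choose the signs so that $a$ converges too.

\begin{thm}[\textbf{Continuity}]\label{thm:continuity}
There is $\delta>0$ with the following property. Suppose that $|\nu_t|<\delta$ and that $\nu_t$ tends to $\nu$ as $t\to0$. Then
\[
J^+_{(\lambda_t,\nu_t)}\to J^+_{(\lambda,\nu)}\qquad\text{and}\qquad J_{(\lambda_t,\nu_t)}\to J_{(\lambda,\nu)}
\]
in the Hausdorff topology of the one-point compactification of $\C^2$.
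\end{thm}

Some restriction on the perturbation is necessary, since E.~Bedford, J.~Smillie and T.~Ueda \cite{BSU} showed that $J$ and $J^+$ are discontinuous at maps with $\lambda=1$. Theorem \ref{thm:continuity} is accompanied in \cite{RT2} by two further results, which we also reprove.

\begin{thm}[\textbf{Hyperbolicity}]\label{thm:hyp}
There are $\delta,\delta'>0$ such that $H_{c,a}$ is hyperbolic and has connected Julia set $J$ whenever $(c,a)\in\mathcal P_{\lambda_t}$, $0<|a|<\delta$ and $0<|t|<\delta'$.
\end{thm}

\begin{thm}[\textbf{Stability}]\label{thm:stab}
There are $\delta,\delta'>0$ such that any two maps $H_{c,a}$ with $(c,a)\in\mathcal P_{\lambda_t}$, $0<|a|<\delta$ and $0\leq t<\delta'$ are topologically conjugate on $J^+$ and on $J$.
\end{thm}

Small perturbations of a fixed hyperbolic polynomial were described by J.~Hubbard and R.~Oberste-Vorth \cite{HOV2} and by J.E.~Forn{\ae}ss and N.~Sibony \cite{FS}. The difficulty here is that $\delta$ must not shrink as $t\to0$, although the expansion on the Julia set degenerates. The proof in \cite{RT2} relies on the analysis of the case $t=0$ in \cite{RT1}. It uses a normal form along the strong stable manifold, glues two metrics and two families of cones, and applies Browder's fixed point theorem to a weakly contracting graph transform. Later, M.~Lyubich and H.~Peters \cite{LP} classified the Fatou components of substantially dissipative H\'enon maps with a dominated splitting. One could base a proof of Theorem \ref{thm:continuity} on their theorem, but the work would then lie in proving expansion away from the parabolic points, which is the main part of their paper. T.~Yagi \cite{Y} has studied the connectivity of $J$ for further perturbations of semi-parabolic maps. We use none of these results.

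Our proof of Theorem \ref{thm:continuity} does not involve expansion on the Julia set at all. It has three steps.
\begin{enumerate}
\item An attracting sector persists for small $a$ and real $t$. Hence a fixed neighborhood of the critical disk $\{x=0,\ |y|\leq3\}$ lies in $K^+$.
\item Let $x_n$ be the first coordinate of $H^n(x,y)$. By the first step, the roots $x$ of $x_n=\omega$, for $|\omega|=4$, are simple. They therefore move holomorphically with $(a,y)$, over a bidisk which does not depend on $t$.
\item These roots accumulate exactly on $J^+$. By Harnack's inequality the motion extends to a parametrization of $J^+\cap\{|y|\leq1\}$ with a H\"older bound independent of $t$. Continuity follows.
\end{enumerate}

The tools are classical. Extending a motion from a set of preimages to its closure is the $\lambda$-lemma argument of R.~Ma\~n\'e, P.~Sad and D.~Sullivan \cite{MSS} and of Lyubich \cite{Ly}. Holomorphic motions were applied to hyperbolic H\'enon maps by G.~Buzzard and K.~Verma \cite{BV}, and by P.~Mummert \cite{Mu}, who also lets the Jacobian move from $0$. R.~Dujardin and Lyubich \cite{DL} developed branched motions for general families, and P.~Berger and Dujardin \cite{BD} showed that hyperbolicity propagates along stable families, an idea we follow for Theorem \ref{thm:hyp}. The sector in the first step is a simpler form of those in \cite{RT1,RT2}, which go back to Ueda \cite{U} and M.~Hakim \cite{Ha}. What we add is the observation that the first step alone yields a motion which is uniform in $t$, and that this motion can replace the rest of the construction.

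Section \ref{sec:poly} lists what we take from one variable. Theorem \ref{thm:continuity} is proved in Sections \ref{sec:normal}--\ref{sec:cont}, and the other two theorems in Sections \ref{sec:hyp} and \ref{sec:stab}.

\section{Polynomial Julia sets}\label{sec:poly}

We write $\D_r$ for the open disk of radius $r$ about $0$, $\D=\D_1$, and $f^n$ for the $n$-th iterate of $f$. The polynomial
\[
p_t(x)=x^2+\lambda_t/2-\lambda_t^2/4
\]
has a fixed point $\lambda_t/2$ of multiplier $\lambda_t$. Let $K_{p_t}$ be its filled Julia set. We use three known facts. Only the first is needed for Theorem \ref{thm:continuity}.

\begin{itemize}
\item[(A)] (\cite{DH,Mi}) The interior of $K_{p_0}$ is the parabolic basin, that is, the set of points whose orbits converge to $\lambda/2$ without landing on it. It contains $0$ and its boundary is $J_{p_0}$. There are exactly $q$ petals: $p_0^q(x)-x$ vanishes to order exactly $q+1$ at $\lambda/2$.

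\item[(B)] (\cite{DH,Mi}) For small $t\neq0$ the polynomial $p_t$ has an attracting cycle, so it is hyperbolic. Thus there are $C,\epsilon_0>0$ and $\mu>1$, depending on $t$, such that for $\zeta\in J_{p_t}$ and $n\geq0$ the branch of $p_t^{-n}$ sending $p_t^n(\zeta)$ to $\zeta$ is defined on the disk of radius $\epsilon_0$ about $p_t^n(\zeta)$, and has derivative at most $C\mu^{-n}$ there.

\item[(C)] (\cite{Ka}; see \cite[Theorem 1.3]{CK}) For small $t\geq0$ there are homeomorphisms $\chi_t:J_{p_0}\to J_{p_t}$ conjugating $p_0$ to $p_t$, such that $\chi_t(\zeta)$ is continuous in $(t,\zeta)$.
\end{itemize}

The theorem quoted in (C) concerns parameters tending non-tangentially to the root of a hyperbolic component. It applies because for $t>0$ the attracting $q$-cycle of $p_t$ has multiplier $1-q^2t+o(t)$.

The only form of the $\lambda$-lemma that we need is the following.

\begin{lemma}\label{lem:harnack}
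Let $f$ be holomorphic on $\D_r\times\D_{r'}$, with $0<|f|\leq8$. Then
\[
\tfrac1{64}|f(0)|^3\leq|f|\leq4|f(0)|^{1/3}\qquad\text{on }\D_{r/2}\times\D_{r'/2}.
\]
\end{lemma}

\begin{proof}
For $z$ in the smaller bidisk, $g(\tau)=\log\bigl(8/|f(2\tau z)|\bigr)$ is harmonic and nonnegative on $\D$. Harnack's inequality gives $g(0)/3\leq g(1/2)\leq3g(0)$.
\end{proof}

\section{Continuity of Julia sets for H\'enon maps}\label{sec:henon}

\noindent\textbf{Notation and conventions.} The curve $\mathcal P_{\lambda_t}$ is parametrized by $a$:
\[
\nu=-a^2/\lambda_t,\qquad\alpha=(\lambda_t+\nu)/2,\qquad c=(1-a^2)\alpha-\alpha^2,
\]
and the fixed point is $(\alpha,a\alpha)$. We denote the map by $H_{a,t}$, or simply by $H$, and write $(x_n,y_n)=H^n(x,y)$. We also write $x_n=P_n(x,y)$. This is a monic polynomial of degree $2^n$ in $x$, and $P_n'$ is its derivative in $x$. For $a=0$ we have $H(x,y)=(p_t(x),0)$ and $P_n(x,y)=p_t^n(x)$.

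A sequence of closed sets $A_k\subset\C^2$ converges to $A$ if every point of $A$ is a limit of points $z_k\in A_k$, and every accumulation point of such a sequence lies in $A$. After adding $\infty$ to the sets, this is Hausdorff convergence in the one-point compactification.

We take $(a,t)$ so small that $|a|\leq1/8$ and $|c|\leq1$, and use the standard filtration \cite{HOV1}. Let $V^+=\{|x|>\max(3,|y|)\}$. On $V^+$ we have $|x_1|>2|x|$ and $|y_1|<|x|$, so $H(V^+)\subset V^+$. Off $V^+$ we have $|y_1|\leq\max(3,|y|)/8$. This has three consequences.

\begin{itemize}
\item[(F1)] A point escapes, that is, lies outside $K^+$, exactly when its orbit meets $V^+$. So escaping is an open condition in $(a,t,x,y)$. Every orbit in $K^+$ eventually satisfies $|y_n|<1$.
\item[(F2)] If $|y|\leq3$, the orbit stays in $\Db_3\times\Db_3$ until it enters $V^+$. So it escapes if and only if some $|x_n|>3$, and from then on $|x_n|$ at least doubles at each step.
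\item[(F3)] The set $Y=J^+\cap\{|y|\leq1\}$ is compact, $H(Y)\subset Y$, and $J=\bigcap_{n\geq0}H^n(Y)$.
\end{itemize}

The last formula is clear for $a=0$. For $0<|a|<1$ the set $K^-$ has empty interior \cite{FM}, so $J$ consists of the points of $J^+$ with bounded full orbit. Along such an orbit $\sup|y_n|\leq\max(3,\sup|y_n|)/8$, so the orbit lies in $Y$. Conversely, a point of the intersection has its backward orbit in $Y$.

\subsection{Local dynamics: a truncated normal form}\label{sec:normal}

We only normalize finitely many terms, so no question of convergence arises.

\begin{lemma}\label{lem:normal}
For small $(a,t)$ there are holomorphic coordinates $(u,v)$ on a fixed neighborhood of $(\lambda/2,0)$, centered at the fixed point and continuous in $(a,t)$, in which $H(u,v)=(u_1,v_1)$ satisfies
\[
u_1=\lambda_tu\,(1+u^q/q)+\bigO(\rho^{q+2}),\qquad v_1=\nu v+\bigO(\rho^2),\qquad\rho=\max(|u|,|v|).
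\]
The error terms are uniform in $(a,t)$, and $v=y$ when $a=0$.
\end{lemma}

\begin{proof}
The affine coordinates
\[
w=(x-\alpha)+\frac{a}{\lambda_t}(y-a\alpha),\qquad v=(y-a\alpha)-\frac{a}{\lambda_t}(x-\alpha)
\]
turn the linear part of $H$ into $(w,v)\mapsto(\lambda_tw,\nu v)$. Start with $u=w$. Adding $\gamma w^iv^j$ to $u$, where $i+j=k\geq2$, adds $\gamma(\lambda_t^i\nu^j-\lambda_t)w^iv^j$ to $u\circ H-\lambda_tu$ and otherwise changes only terms of degree greater than $k$. At $(a,t)=(0,0)$ the factor in parentheses is $-\lambda$ if $j\geq1$, and $\lambda^k-\lambda$ if $j=0$. For $2\leq k\leq q+1$ it vanishes only for the monomial $w^{q+1}$. Removing the other monomials degree by degree, we get a polynomial $u=w+\cdots$, continuous in $(a,t)$, with
\[
u\circ H=\lambda_tu+Au^{q+1}+\bigO(\rho^{q+2}).
\]
At $(a,t)=(0,0)$ the line $v=0$ is invariant and $H$ acts on it as $p_0$. If $A$ vanished there, $p_0^q(x)-x$ would vanish to order at least $q+2$, contrary to (A). So $A\neq0$ for small $(a,t)$, and we multiply $u$ by a continuous $q$-th root of $qA/\lambda_t$. By the inverse function theorem, $(u,v)$ are coordinates on a neighborhood independent of $(a,t)$.
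\end{proof}

\subsection{Attracting sectors}\label{sec:sectors}

The next proposition is the only step in the proof of Theorem \ref{thm:continuity} that needs $t$ to be real.

\begin{prop}[\textbf{Trapping}]\label{prop:trap}
Every compact subset of $(\inter K_{p_0})\times\C$ lies in $\inter K^+_{a,t}$ for all sufficiently small $(a,t)$.
\end{prop}

\begin{proof}
Put $W=-u^{-q}$. If $|v|<|u|$, Lemma \ref{lem:normal} gives $u_1=\lambda_tu\,(1+u^q/q+\bigO(u^{q+1}))$, and hence
\begin{equation}\label{eq:W}
W_1=(1+t)^{-q}\bigl(W+1+\bigO(u)\bigr),\qquad|v_1|\leq\bigl(|\nu|+\bigO(|u|)\bigr)|u|.
\end{equation}
Fix $R$ so large that, for small $(a,t)$, the conditions $|v|<|u|$ and $|W|>R$ imply that $|v_1|<|u_1|$ and that the error term in $W_1$ has modulus at most $1/2$. Let
\[
T_{a,t}=\{|v|<|u|,\ \re W>R\}.
\]
On this set $\re W_1>(1+t)^{-q}(R+1/2)$, which exceeds $R$ when $|t|$ is small. So $T_{a,t}$ is open, bounded and forward invariant. Every point whose orbit meets it lies in $\inter K^+_{a,t}$.

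Now let $(a,t)=(0,0)$ and $x\in\inter K_{p_0}$. By (A), the orbit of $(x,y)$ eventually has $v=0$ and $0\neq u\to0$. By \eqref{eq:W}, $\re W$ then grows by at least $1/2$ at each step, so the orbit enters $T_{0,0}$. The condition that the orbit of a point $z$ meets $T_{a,t}$ is open in $(a,t,z)$, and the proposition follows by compactness.
\end{proof}

\begin{cor}\label{cor:zero}
As $(a,t)\to(0,0)$ we have $J^+_{a,t}\to J_{p_0}\times\C$. In particular $J_{p_t}\to J_{p_0}$ as $t\to0$.
\end{cor}

\begin{proof}
By (F1) and Proposition \ref{prop:trap}, a point outside $J_{p_0}\times\C$ has a neighborhood which, for all small $(a,t)$, lies either in the escaping set or in $\inter K^+_{a,t}$. A ball about a point of $J_{p_0}\times\C$ contains, by (A), points of both kinds, so it meets $J^+_{a,t}$ for all small $(a,t)$. For the last assertion take $a=0$.
\end{proof}

We now fix the constants. Choose $0<m\leq1/4$ with $\Db_m\subset\inter K_{p_0}$. By Proposition \ref{prop:trap} there are $\delta,\delta'>0$ such that, for $|a|<2\delta$ and $|t|<\delta'$,
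\begin{equation}\label{eq:strip}
|c|\leq1,\qquad|a|\leq m/2,\qquad\Db_m\times\Db_3\subset\inter K^+_{a,t}.
\end{equation}
We also take $\delta'$ small enough for (B) and (C). Note that $\delta\leq1/16$.

\subsection{Global analysis: the motion of horizontal slices}\label{sec:motion}

In this section $|a|<2\delta$ and $|t|<\delta'$. Call a nonzero tangent vector $(\xi_0,\eta_0)$ \emph{horizontal} if $|\eta_0|\leq|\xi_0|$, and write $(\xi_n,\eta_n)$ for its image under $DH^n$.

\begin{lemma}\label{lem:cone}
Let $(x,y)\notin\inter K^+$ with $|y|\leq3$. For a horizontal vector at $(x,y)$ and all $n\geq0$,
\[
|\xi_{n+1}|\geq m|\xi_n|\qquad\text{and}\qquad|\eta_{n+1}|\leq\tfrac12|\xi_{n+1}|.
\]
Consequently, for $|y|\leq3$ all critical values of $P_n(\cdot,y)$ lie in $\Db_3$.
\end{lemma}

\begin{proof}
The orbit avoids $\inter K^+$, so $|x_n|>m$ for all $n$, by \eqref{eq:strip} and (F2). Since
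\begin{equation}\label{eq:DH}
\xi_{n+1}=2x_n\xi_n+a\eta_n,\qquad\eta_{n+1}=a\xi_n,
\end{equation}
and $|a|\leq m/2$, the inequalities follow by induction. If $|P_n(x,y)|>3$, then $(x,y)$ escapes, and the vector $(1,0)$ gives $P_n'(x,y)=\xi_n\neq0$.
\end{proof}

Let
\[
S_n=\{(x,y):|y|<3,\ |P_n(x,y)|=4\}.
\]
By (F2) these sets are pairwise disjoint and consist of escaping points. On $S_n$ we have $|x_j|\leq4$ for $0\leq j\leq n$.

\begin{lemma}\label{lem:accum}
Let $z=(x,y)$ with $|y|<3$. If $z\in J^+$, then every neighborhood of $z$ meets $S_n$ for all large $n$. Conversely, if $z$ is a limit of points of $S_{n_k}$ with $n_k\to\infty$, then $z\in J^+$.
\end{lemma}

\begin{proof}
A small ball about $z\in J^+$ contains $z$, where $|P_n|\leq3$, and an escaping point, where $|P_n|\to\infty$. So $|P_n|$ takes the value $4$ on the ball for all large $n$. In the converse direction, $z$ is a limit of escaping points and satisfies $|x_j|\leq4$ for all $j$, so $z\in\partial K^+$.
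\end{proof}

For $a=0$ we have $S_n=\Gamma_n\times\D_3$, where $\Gamma_n=\Gamma_n(t)=\{|p_t^n|=4\}$. By Lemma \ref{lem:accum}, the closure of $\bigcup_n\Gamma_n$ is
\[
E_t=J_{p_t}\cup\bigcup_{n\geq0}\Gamma_n.
\]

\begin{prop}[\textbf{Motion of slices}]\label{prop:motion}
For $|a|<\delta$ and $|t|<\delta'$ there is a map $h=h_{a,t}:E_t\times\D_{3/2}\to\Db_4$ with the following properties, where $\Phi(\zeta,y)=(h(\zeta,y),y)$.
\begin{itemize}
\item[(a)] The map $h$ is holomorphic in $y$, with $|\partial_yh|\leq3$, and
\[
\tfrac1{64}|\zeta-\zeta'|^3\leq|h(\zeta,y)-h(\zeta',y)|\leq4|\zeta-\zeta'|^{1/3}.
\]
\item[(b)] $H\circ\Phi(\zeta,y)=\Phi\bigl(p_t(\zeta),\,a\,h(\zeta,y)\bigr)$ for $\zeta\notin\Gamma_0$.
\item[(c)] $\Phi$ is a homeomorphism from $J_{p_t}\times\D_{3/2}$ onto $J^+\cap\{|y|<3/2\}$.
\item[(d)] $h_{a,t}(\zeta,y)$ is a continuous function of $(a,t,\zeta,y)$ on the set where $\zeta\in J_{p_t}$.
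\end{itemize}
\end{prop}

\begin{proof}
Let $(a,t,y)$ range over the convex set $\D_{2\delta}\times(-\delta',\delta')\times\D_3$, and let $|\omega|=4$. By Lemma \ref{lem:cone}, the $2^n$ roots of the monic polynomial $P_n(\cdot,y)-\omega$ are always simple. They are therefore given by $2^n$ functions of $(a,t,y)$ which are continuous, holomorphic in $(a,y)$, and nowhere equal to one another. For $\zeta\in\Gamma_n(t)$, let $h_{a,t}(\zeta,y)$ be the root of
\[
P_n(\cdot,y)=p_t^n(\zeta)
\]
which equals $\zeta$ when $a=0$. Then $|h|\leq4$, and $\Phi$ is a bijection from $\Gamma_n\times\D_3$ onto $S_n$. Since the sets $S_n$ are disjoint, $h$ is injective in $\zeta$ on $\bigcup_n\Gamma_n$.

\smallskip
(a) For distinct $\zeta,\zeta'\in\bigcup_n\Gamma_n$, the function $(a,y)\mapsto h_{a,t}(\zeta,y)-h_{a,t}(\zeta',y)$ on $\D_{2\delta}\times\D_3$ has no zeros, is bounded by $8$, and equals $\zeta-\zeta'$ at the origin. Lemma \ref{lem:harnack} gives the two H\"older bounds on $\D_\delta\times\D_{3/2}$. Cauchy's estimate gives $|\partial_yh|\leq 8/3$ there. So $h$ extends by uniform continuity to $E_t\times\D_{3/2}$, and the extension satisfies (a).

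\smallskip
(b) Let $\zeta\in\Gamma_n$ with $n\geq1$, and write $H\circ\Phi(\zeta,y)=(x_1,y_1)$, so that $y_1=a\,h(\zeta,y)\in\D$. Both $x_1$ and $h(p_t(\zeta),y_1)$ are roots of $P_{n-1}(\cdot,y_1)=p_t^n(\zeta)$. They are continuous in $(a,y)$ and agree for $a=0$. The roots are simple, so they agree everywhere. The identity extends to $\zeta\in J_{p_t}$ by continuity.

\smallskip
(c) Apply Lemma \ref{lem:accum} both to $H_{a,t}$ and to $H_{0,t}$. A point $\zeta\in J_{p_t}$ is a limit of points $\zeta_n\in\Gamma_n$, so $\Phi(\zeta,y)=\lim\Phi(\zeta_n,y)\in J^+$. Conversely, a point $z\in J^+$ with $|y|<3/2$ is a limit of points of $S_n$, which have the form $\Phi(\zeta_n,\cdot)$ with $\zeta_n\in\Gamma_n$. A subsequence of $\zeta_n$ converges to some $\zeta\in J_{p_t}$, and $z=\Phi(\zeta,y)$. By (a), $\Phi$ and its inverse are continuous.

\smallskip
(d) Fix $t_0$, a point $\zeta_0\in J_{p_{t_0}}$, and $\epsilon>0$. Choose $\zeta'\in\Gamma_n(t_0)$ within $\epsilon$ of $\zeta_0$. Let $g(a,t,y)$ be the root of $P_n(\cdot,y)=p_{t_0}^n(\zeta')$ with $g(0,t_0,0)=\zeta'$. Then $g(0,t,0)\in\Gamma_n(t)$ and
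\[
g(a,t,y)=h_{a,t}\bigl(g(0,t,0),y\bigr).
\]
For $(t,\zeta)$ near $(t_0,\zeta_0)$ we have $|\zeta-g(0,t,0)|<2\epsilon$. By (a), $h_{a,t}(\zeta,y)$ then differs from the continuous function $g(a,t,y)$ by at most $4(2\epsilon)^{1/3}$. Since $\epsilon$ is arbitrary, (d) follows.
\end{proof}

\subsection{Continuity of $J$ and $J^+$}\label{sec:cont}

Since $a^2=-\lambda_t\nu$, the next statement gives Theorem \ref{thm:continuity}, with $\delta^2/2$ in place of $\delta$.

\begin{thm}[\textbf{Continuity}]
Let $(a_k,t_k)\to(a,0)$ with $|a|<\delta$. Then $J_{a_k,t_k}\to J_{a,0}$ and $J^+_{a_k,t_k}\to J^+_{a,0}$.
\end{thm}

\begin{proof}
We use the index $k$ for objects attached to $(a_k,t_k)$, and no index for those attached to $(a,0)$. By Proposition \ref{prop:motion}(c), $Y_k=\Phi_k(J_{p_{t_k}}\times\Db)$. Corollary \ref{cor:zero} and Proposition \ref{prop:motion}(d) therefore give
\begin{equation}\label{eq:Y}
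Y_k\to Y.
\end{equation}

\emph{The set $J^+$.} The case $a=0$ is Corollary \ref{cor:zero}, so let $a\neq0$. If $z\in J^+$, then $H^n(z)\in Y$ for some $n$. By \eqref{eq:Y}, $H^n(z)$ is a limit of points $w_k\in Y_k$, and the points $H_k^{-n}(w_k)\in J_k^+$ converge to $z$. Conversely, suppose that $z_k\in J_k^+$ converges to $z$ along a subsequence. By (F1), $z\in K^+$ and $H^n(z)\in\{|y|<1\}$ for some $n$. Then $H_k^n(z_k)\in Y_k$ for large $k$, so $H^n(z)\in Y$ and $z\in J^+$.

\emph{The set $J$.} We claim that for all parameters with $|a|<\delta$ and $|t|<\delta'$,
\begin{equation}\label{eq:rate}
\operatorname{dist}_{\mathrm{Haus}}\bigl(H^n(Y),J\bigr)\leq8\cdot4^{-n}.
\end{equation}
The set $Y$ is the union of the compact disks $L_\zeta=\Phi(\{\zeta\}\times\Db)$, for $\zeta\in J_{p_t}$. By Proposition \ref{prop:motion}(a) and (b), $H$ maps $L_\zeta$ into $L_{p_t(\zeta)}$ and contracts the coordinate $y$ by a factor of at most $3|a|<1/4$. As $\Phi$ is $4$-Lipschitz in $y$, the diameter of $H^n(L_\zeta)$ is at most $8\cdot4^{-n}$. Next, choose a backward orbit $(\zeta_{-j})$ of $\zeta$ under $p_t$. The compact sets $H^j(L_{\zeta_{-j}})$ decrease, and by (F3) a point in their intersection belongs to $J\cap L_\zeta$. So every $H^n(L_\zeta)$ meets $J$. Since $J\subset H^n(Y)$, this proves \eqref{eq:rate}.

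For fixed $n$ we have $H_k^n(Y_k)\to H^n(Y)$, by \eqref{eq:Y}. The bound \eqref{eq:rate} does not depend on the parameters, so $J_k\to J$.
\end{proof}

\subsection{Hyperbolicity}\label{sec:hyp}

Harnack's inequality also carries the expansion of $p_t$ over to $H_{a,t}$, on the whole disk $|a|<\delta$. We first obtain it for escaping points and then pass to $J$ by shadowing.

\begin{lemma}\label{lem:deriv}
For $\zeta\in\Gamma_n$, $|a|<\delta$ and $|y|<3/2$ we have
\[
|(p_t^n)'(\zeta)|\geq\tfrac15\qquad\text{and}\qquad|P_n'(\Phi(\zeta,y))|\geq\tfrac14|(p_t^n)'(\zeta)|^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $(a,y)\in\D_{2\delta}\times\D_3$. By Lemma \ref{lem:cone}, the branch of $P_n(\cdot,y)^{-1}$ sending $p_t^n(\zeta)$ to $h(\zeta,y)$ is defined on the disk of radius $1$ about $p_t^n(\zeta)$. By (F2) it takes values in $\D_5$. Cauchy's estimate shows that the holomorphic function $f(a,y)=1/P_n'(\Phi(\zeta,y))$ satisfies $0<|f|\leq5$. Since $f(0)=1/(p_t^n)'(\zeta)$, the claims follow from this bound and Lemma \ref{lem:harnack}.
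\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
By \eqref{eq:strip} we have $0\in K_{p_t}$, so $J_{p_t}$ is connected. Hence $Y$ is a continuum, and so is the decreasing intersection $J=\bigcap H^n(Y)$.

Fix $0<|a|<\delta$ and $0<|t|<\delta'$, write $p=p_t$, and take $\mu$ and $\epsilon_0$ from (B). Let $0<\epsilon<\epsilon_0$. Below, $C$ denotes constants that depend only on $(a,t)$. By Lemma \ref{lem:accum} and compactness, there is $k=k(\epsilon)$ such that every point of $J_p$ is within $\epsilon$ of $\Gamma_k$.

Let $z=\Phi(\zeta,y)\in J$ and $n\geq1$. Choose a point of $\Gamma_k$ within $\epsilon$ of $p^n(\zeta)$, and pull it back along the orbit of $\zeta$. By (B) and Lemma \ref{lem:deriv}, this gives $\zeta'\in\Gamma_{n+k}$ with
\[
|p^j(\zeta)-p^j(\zeta')|\leq C\epsilon\quad(0\leq j\leq n),\qquad|(p^{n+k})'(\zeta')|\geq\mu^n/C.
\]
Put $z'=\Phi(\zeta',y)$, and mark its orbit with primes. By Lemma \ref{lem:deriv},
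\begin{equation}\label{eq:big}
|P_{n+k}'(z')|\geq\mu^{n/3}/C.
\end{equation}
By Proposition \ref{prop:motion}(a) and (b), $|x_j-x_j'|\leq C\epsilon^{1/3}+3|y_j-y_j'|$ for $j\leq n$. Since $y_0=y_0'$, $y_{j+1}-y_{j+1}'=a(x_j-x_j')$ and $3|a|<1/4$, it follows that $|x_j-x_j'|\leq C\epsilon^{1/3}$ for $j\leq n$.

Let $r_j=\xi_{j+1}/\xi_j$ for an arbitrary horizontal vector at $z$, and let $r_j'$ be the same ratio for the vector $(1,0)$ at $z'$. By Lemma \ref{lem:cone}, both have modulus at least $m$. By \eqref{eq:DH},
\[
r_0=2x_0+a\eta_0/\xi_0,\qquad r_j=2x_j+a^2/r_{j-1}\quad(j\geq1),
\]
and likewise for $r_j'$. As $|a|^2/m^2\leq1/4$, induction gives $|r_j-r_j'|\leq C\epsilon^{1/3}+4^{-j}$ for $j\leq n$. Also $|r_j'|\leq9$ for $j<n+k$, because $|x_j'|\leq4$. Therefore
\[
|P_{n+k}'(z')|=\prod_{j<n+k}|r_j'|\leq9^k\,C\,e^{C\epsilon^{1/3}n}\,|\xi_n/\xi_0|.
\]
Compare this with \eqref{eq:big} and fix $\epsilon$ small enough. We obtain $\kappa>0$ such that $|\xi_n|\geq\kappa\mu^{n/4}|\xi_0|$ for all $n$ and all horizontal vectors over $J$.

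By Lemma \ref{lem:cone} the horizontal cones are strictly invariant. If a nonzero vector $(\xi_1,\eta_1)$ over $J$ satisfies $|\xi_1|\leq|\eta_1|$, then its preimage cannot be horizontal, so $|\eta_0|>|\xi_0|=|\eta_1|/|a|$. Thus the vertical cones $\{|\xi|\leq|\eta|\}$ are strictly invariant and uniformly expanded under $DH^{-1}$. The cone criterion \cite[Section 6.4]{KH}, applied to an iterate of $H$, shows that $J$ is a hyperbolic set.
\end{proof}

\subsection{Stability of $J$ and $J^+$}\label{sec:stab}

Proposition \ref{prop:motion} reduces stability to a statement about fiberwise contractions over a fixed base, which we prove by the usual fundamental domain argument.

\begin{proof}[Proof of Theorem \ref{thm:stab}]
The parameters $s=(a,t)$ with $0<|a|<\delta$ and $0\leq t<\delta'$ form a connected set. So it is enough to fix $s$ and find a conjugacy for each $s'$ close to $s$.

Let $X=J_{p_0}$ and $M=X\times\Db$. With $\chi_t$ from (C), define on $X\times\D_{3/2}$
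\[
f_s(\zeta,y)=a\,h_{a,t}(\chi_t(\zeta),y),\qquad\sigma_s(\zeta,y)=\bigl(p_0(\zeta),f_s(\zeta,y)\bigr).
\]
By Proposition \ref{prop:motion}, $\sigma_s$ is conjugate to $H_s$ on $J^+_s\cap\{|y|<3/2\}$, with $M$ corresponding to $Y_s$. In particular $\sigma_s$ is injective and open. The function $f_s$ is continuous in $(s,\zeta,y)$ and holomorphic in $y$, with $|f_s|\leq1/4$ and $|\partial_yf_s|\leq1/4$.

Choose a smooth function $\beta(y)$ with compact support in $\D_{3/2}$ and equal to $1$ on $\Db$. Define $\theta:X\times\C\to X\times\C$ to be the identity off the image of $\sigma_s$, and set
\[
\theta\circ\sigma_s=\bigl(p_0,\ f_s+\beta\,(f_{s'}-f_s)\bigr).
\]
Since $f_s$ is univalent in $y$, the derivative $\partial_yf_s$ is bounded away from zero on $X\times\operatorname{supp}\beta$. On this set $f_{s'}\to f_s$ and $\partial_yf_{s'}\to\partial_yf_s$ uniformly as $s'\to s$. So for $s'$ close to $s$, the continuous map $\theta$ is, on each fiber $\{\zeta\}\times\C$, the identity plus a $\frac12$-Lipschitz map supported in $\Db_{1/4}$. Thus $\theta$ restricts to an element of the group $\mathcal G$ of homeomorphisms of $M$ that preserve every fiber and fix $X\times\partial\D$ pointwise. Moreover $\theta\circ\sigma_s=\sigma_{s'}$ on $M$.

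For $g\in\mathcal G$, extend $\sigma_s\circ g\circ\sigma_s^{-1}$ by the identity off $\sigma_s(M)$. Since $\sigma_s$ is open, this gives an element $\tilde g\in\mathcal G$. Put $F(g)=\theta\circ\tilde g$. Then
\[
F(g)=\sigma_{s'}\circ g\circ\sigma_s^{-1}\ \text{ on }\sigma_s(M),\qquad F(g)^{-1}=\sigma_s\circ g^{-1}\circ\sigma_{s'}^{-1}\ \text{ on }\sigma_{s'}(M),
\]
and off these sets the two maps equal $\theta$ and $\theta^{-1}$ respectively. So $F$ contracts the complete metric $\|g_1-g_2\|_\infty+\|g_1^{-1}-g_2^{-1}\|_\infty$ on $\mathcal G$ by the factor $1/4$. Its fixed point satisfies $g\circ\sigma_s=\sigma_{s'}\circ g$.

We have obtained a conjugacy $\psi:Y_s\to Y_{s'}$. By (F1), each point of $J_s^+$ has a neighborhood in $J^+_s$ which some iterate $H_s^n$ maps into $Y_s$. The formula $H_{s'}^{-n}\circ\psi\circ H_s^n$ therefore extends $\psi$ continuously to $J_s^+$. The inverse extends in the same way, so $\psi$ is a conjugacy from $J^+_s$ onto $J^+_{s'}$. By (F3) it maps $J_s$ onto $J_{s'}$.
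\end{proof}

\end{document}
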